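\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\Q{\mathcal Q}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Z{\mathbb Z}
\newcommand\Fp{\mathbb F_p}
\newcommand\Pro{\mathbb P}
\newcommand\s\sigma
\newcommand\Ut{\widetilde U}
\newcommand\Gt{\widetilde G}
\newcommand\seed{\mathtt I}
\newcommand\wall{\mathtt W}
\newcommand\hR{\mathtt R}
\newcommand\hL{\mathtt L}
\newcommand\pR{{\triangleright}}
\newcommand\pL{{\triangleleft}}
\newcommand\define\textbf
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ent{Ent}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
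\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{open}{Open question}

\title{Limit measures as an obstruction to factor universality of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, Cellular automata, Factor maps, Universality, Limit measures}

\begin{document}

\begin{abstract}
A cellular automaton is factor-universal if, up to grouping cells, grouping time steps and shifting, every cellular automaton of the same dimension is one of its factors. Delorme, Mazoyer, Ollinger and Theyssier, and Boyer and Theyssier, asked whether such an automaton exists. We prove that there is none, in any dimension. The obstruction is read on the limit measures of the simulator: if it simulates addition modulo a prime $p$, then one of its limit measures has entropy at least $\log p$. A similar bound on the number of states holds when the simulation may be wrong with any fixed probability smaller than one. Using the self-organising automata of Hellouin de Menibus and Sablik, we then show that in dimension one the automata that are hard to simulate can be given any $\Pi_2$-computable compact connected set of limit measures. In particular, no automaton simulates all those that die out from every Bernoulli measure of full support.
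\end{abstract}

\maketitle

\section*{Introduction}

One cellular automaton can imitate another in two ways. It can reserve some of its configurations to encode those of the other, or it can project all of its configurations onto them. In both cases one may group cells into blocks, group time steps and compose with a shift. The first relation has greatest elements, the intrinsically universal automata~\cite{Ol}. This paper is about the second, which is the factor relation of symbolic dynamics taken up to rescaling. Here the simulator has no say over its input. A configuration made of badly aligned pieces of valid encodings must still have a meaning, and this meaning must evolve correctly for ever.

Does some automaton simulate all the others in this way? The question was raised by Delorme, Mazoyer, Ollinger and Theyssier~\cite{DMOT} for letter-to-letter projections, and by Boyer and Theyssier~\cite{BT} for arbitrary factor maps. To our knowledge it has remained open in every dimension.\bigskip

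Earlier work points in both directions:
\begin{itemize}
\item in dimension one, Boyer and Theyssier~\cite{BT} built an automaton that simulates every automaton with a persistent state, that is, a state that never changes;
\item in dimension at least two, they showed that no surjective automaton is universal among the surjective ones~\cite{BT}. Limitations are also known for affine simulators~\cite{HK}. These results restrict the simulator;
\item Hochman~\cite{Ho} asked a related question, with no rescaling and no commutation with the shift. Gwozdz~\cite{Gw} recently answered it in the negative by looking at the periods of periodic points. That obstruction disappears once time steps may be grouped.
\end{itemize}

Our approach has a point in common with the work of Hellouin de Menibus and Sablik on limit measures~\cite{HS}. Their automata impose a chosen asymptotic behaviour on every sufficiently mixing initial measure of full support: a random configuration cuts itself into growing segments, whose initial contents are formatted. We use a similar independence from the initial measure as a test for a simulator. A factor map that groups $m$ cells can be applied in $m$ positions, which we call phases. A simulator therefore runs $m$ copies of the simulated automaton side by side, on inputs that we do not control. If these copies are driven to a joint limit of high entropy whatever the inputs are, then the simulator needs many states. Grouping more cells does not help, since it creates as many new phases.

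In Section~\ref{sec:obstruction} we turn this into an entropy obstruction and apply it to the automaton that adds neighbouring cells modulo $p$. The estimate on characters that we use is that of Lind~\cite{Li} and of Pivato and Yassawi~\cite{PY} for the randomisation of linear automata; see also~\cite{ST} for a topological counterpart. What is new is to apply it to all the phases of a factor map at once. This section alone answers the question.

One could suspect that the obstruction only concerns automata as chaotic as the linear ones. In Section~\ref{sec:construction} we show that it does not. We combine the linear rule with the walls of~\cite{HS}, which destroy its data on a random configuration, and with travelling signals, which disarm the walls. These signals are too rare to change the limit measures, but no simulator can prevent us from placing them in all of its phases.

Section~\ref{sec:consequences} collects the consequences. Our results are:
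\begin{itemize}
\item addition modulo a prime $p$ is simulated by some automaton with $n$ states if and only if $n\geq p$ (Theorem~\ref{thm:pascal});
\item in every dimension, there is no factor-universal automaton, and the simulation relation has no maximal element (Corollary~\ref{cor:main});
\item in dimension one, automata that need arbitrarily many states to be simulated exist with any prescribed $\Pi_2$-computable compact connected set of limit measures (Theorem~\ref{thm:tame} and Corollary~\ref{cor:tame});
\item universality remains impossible if errors are allowed (Corollary~\ref{cor:errors}), or if the simulator is restricted to its limit set or to a mixing subshift of finite type (Corollary~\ref{cor:subsystem}).
\end{itemize}

\section{Definitions}

\subsection{Configurations and cellular automata}

Let $\A$ be a finite alphabet and $d\geq1$. The space of \define{configurations} $\A^{\Z^d}$ carries the product topology and the \define{shifts} $\s^i(x)_j=x_{i+j}$, for $i\in\Z^d$. When $d=1$ we write $\s=\s^1$. A function is \define{local} if it depends on finitely many cells. A \define{cellular automaton} (CA) with $|\A|$ states is a continuous map $U:\A^{\Z^d}\to\A^{\Z^d}$ that commutes with the shifts. Its \define{limit set} is $\bigcap_sU^s(\A^{\Z^d})$.

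\subsection{Measures and limit points}

All measures are shift-invariant probability measures, with the weak$^\ast$ topology. We write $\lambda$ for the uniform Bernoulli measure. The entropy of a measure is its entropy per cell. It is at most $\log|\A|$, and it does not increase under a continuous map that commutes with the shifts. As in~\cite{HS}, $\V(U,\mu)$ denotes the set of \define{limit measures} of $U$ from $\mu$, that is, the set of limit points of $(U^s_\ast\mu)_{s\geq0}$.

A measure $\mu$ is \define{mixing of all orders} if, for all local functions $f_1,\dots,f_n$,
\[\int\prod_kf_k\circ\s^{u_k}\,d\mu\longrightarrow\prod_k\int f_k\,d\mu\qquad\text{as }\min_{k\neq l}|u_k-u_l|\to\infty.\]
Bernoulli measures have this property. For $d=1$, so do the letter-to-letter images of stationary irreducible aperiodic finite Markov chains.

\subsection{Factor simulation}

For $m,i\in\Z^d$, let $mi$ be the coordinatewise product.

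\begin{definition}
Let $m,m'\in\Z^d$ have positive coordinates. A \define{block map of type $(m,m')$} is a continuous map $\pi:\A^{\Z^d}\to\B^{\Z^d}$ such that $\pi\circ\s^{mi}=\s^{m'i}\circ\pi$ for all $i\in\Z^d$.
\end{definition}

Such a map is determined by the local functions $x\mapsto\pi(x)_\rho$, where $\rho$ ranges over the box $D(m')=\prod_j[0,m'_j)$. In particular, a block map defined on a subshift extends to the whole space.

\begin{definition}\label{def:simulation}
A CA $U$ on $\A^{\Z^d}$ \define{simulates} a CA $G$ on $\B^{\Z^d}$ if there are integers $t,t'\geq1$, vectors $z,z'\in\Z^d$ and a surjective block map $\pi:\A^{\Z^d}\to\B^{\Z^d}$, of any type, such that
\[\pi\circ\Ut=\Gt\circ\pi,\qquad\text{where }\Ut=\s^zU^t\text{ and }\Gt=\s^{z'}G^{t'}.\]
It is \define{factor-universal} if it simulates every CA of dimension $d$.
\end{definition}

After packing cells into boxes of sides $m$ and $m'$, this says that a rescaling of $G$ is a factor of a rescaling of $U$, which is the relation of~\cite{BT}. Surjective bulking~\cite{DMOT} also requires the factor map to be letter-to-letter after packing, so our negative results apply to it. Allowing mirror images changes nothing below, because the mirror image of $U$ has as many states as $U$.

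\section{Entropy obstructions}\label{sec:obstruction}

Let $p$ be a prime and $e_1=(1,0,\dots,0)$. The \define{Pascal automaton} $P_p$ acts on $\Fp^{\Z^d}$ by $P_p(y)_i=y_i+y_{i+e_1}$.

\begin{theorem}[Cost of the Pascal automaton]\label{thm:pascal}
If $U$ simulates $P_p$, then $\V(U,\lambda)$ contains a measure of entropy at least $\log p$. Moreover, $P_p$ is simulated by some CA with $n$ states if and only if $n\geq p$.
\end{theorem}

We prove this for a larger class of initial measures, which Section~\ref{sec:construction} will need.

\subsection{The phases of a block map}\label{sec:phases}

In Sections~\ref{sec:phases}--\ref{sec:bound} we fix:
\begin{itemize}
\item an automaton $H=\s^{z'}P_p^{t'}$, with $t'\geq1$ and $z'\in\Z^d$;
\item a block map $\psi:\A^{\Z^d}\to\Fp^{\Z^d}$ of type $(m,m')$;
\item a measure $\mu$ on $\A^{\Z^d}$ that is mixing of all orders.
\end{itemize}
The \define{phases} of $\psi$ are the maps $\psi\circ\s^i$. We run $H$ in every phase and record the origin:
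\[\Phi_s(x)_i=\bigl(H^s\psi(\s^ix)\bigr)_0\qquad(s\geq0,\ i\in\Z^d).\]
Unlike $\psi$, each $\Phi_s:\A^{\Z^d}\to\Fp^{\Z^d}$ commutes with all the shifts. It thus produces one element of $\Fp$ per cell of $x$, whatever $m$ is.

\begin{fact}\label{fact:sparse}
There are arbitrarily large integers $b$ with the following property. For all large $a$, the number $s=p^a(p^b-1)/t'$ is an integer, $sz'\in m'\Z^d$, and
\[(H^sy)_0=\sum_{k=0}^{p^b-1}(-1)^k\,y_{sz'+kp^ae_1}\qquad\text{for all }y\in\Fp^{\Z^d}.\]
\end{fact}

\begin{proof}
Write $t'm'_1\cdots m'_d=p^{a_0}M$ with $M$ prime to $p$. Take $b$ with $p^b\equiv1\pmod M$, and $a\geq a_0$. Then $s$ is a multiple of $m'_1\cdots m'_d$. In $\Fp[X]$ we have $(1+X)^{p^b}=1-(-X)^{p^b}$, hence $(1+X)^{p^b-1}=\sum_{k<p^b}(-X)^k$. Raising this to the power $p^a$ gives $(1+X)^{st'}=\sum_{k<p^b}(-1)^kX^{kp^a}$. Substitute $X=\s^{e_1}$.
\end{proof}

\subsection{Joint limit of the phases}

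\begin{proposition}[Randomisation of the phases]\label{prop:random}
Assume that $\supp\mu$ contains two configurations $x,x'$ that differ in finitely many cells and satisfy $\psi(x)_0\neq\psi(x')_0$. Then the uniform Bernoulli measure on $\Fp^{\Z^d}$ is a limit point of $((\Phi_s)_\ast\mu)_{s\geq0}$.
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive $p$-th root of unity. For a nonzero, finitely supported $\chi\in\Fp^{\Z^d}$, put
\[c_s(\chi)=\int\omega^{\sum_i\chi_i\Phi_s(w)_i}\,d\mu(w).\]
These are the nontrivial Fourier coefficients of $(\Phi_s)_\ast\mu$. We must show that any finite number of them can be made simultaneously as small as we wish, for arbitrarily large $s$.

\begin{claim}\label{cl:one}
$|c_0(\chi)|<1$.
\end{claim}

The configuration $\delta=\Phi_0(x')-\Phi_0(x)$ has finite support, and $\delta_0\neq0$. Order $\Z^d$ lexicographically, and let $u$ be the vector that takes the largest point of the support of $\chi$ to the smallest point of the support of $\delta$. The sum $\sum_i\chi_i\delta_{i+u}$ then has exactly one nonzero term. So the integrand of $c_0(\chi)$ takes different values at $\s^ux$ and $\s^ux'$. Both points are in $\supp\mu$, and the integrand is a local function of modulus one. This proves the claim.

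\begin{claim}\label{cl:two}
For $b$ and $s=s(a,b)$ as in Fact~\ref{fact:sparse}, one has $\limsup_{a\to\infty}|c_s(\chi)|\leq|c_0(\chi)|^{p^b/m'_1}$.
\end{claim}

For $\rho\in D(m')$, consider the local function $f_\rho(w)=\omega^{\sum_i\chi_i\psi(\s^iw)_\rho}$. For $0\leq k<p^b$, write
\[sz'+kp^ae_1=m'n_k+\rho_k,\qquad n_k\in\Z^d,\ \rho_k\in D(m').\]
Since $\psi(\s^iw)_{m'n_k+\rho_k}=\psi(\s^i\s^{mn_k}w)_{\rho_k}$, Fact~\ref{fact:sparse} gives
\[c_s(\chi)=\int\prod_{k=0}^{p^b-1}f_{\rho_k}^{(-1)^k}\circ\s^{mn_k}\,d\mu.\]
Let $a\to\infty$ with $b$ fixed. The number of factors does not change, the functions $f_\rho^{\pm1}$ belong to a fixed finite set, and the distances between the points $mn_k$ tend to infinity. By mixing of all orders,
\[|c_s(\chi)|-\prod_{k=0}^{p^b-1}\left|\int f_{\rho_k}\,d\mu\right|\longrightarrow0.\]
Each factor of this product is at most $1$. If $m'_1$ divides $k$, then $\rho_k=0$ and the factor equals $|c_0(\chi)|$. There are at least $p^b/m'_1$ such $k$, which proves the claim.

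Given finitely many $\chi$, we conclude from Claims~\ref{cl:one} and~\ref{cl:two} by choosing first $b$ large, then $a$ large.
\end{proof}

\subsection{Obstruction for the simulator}\label{sec:bound}

\begin{proposition}[Entropy obstruction]\label{prop:obstruction}
Assume that $\supp\mu$ contains two configurations that differ in finitely many cells and have different images under $\psi$. Let $U$ be a CA on $\A^{\Z^d}$, let $\Ut=\s^zU^t$ with $t\geq1$, and let $\varepsilon\in[0,1)$ be such that
\begin{equation}\label{eq:error}
\mu\bigl\{x:\psi(\Ut^sx)_g\neq(H^s\psi(x))_g\bigr\}\leq\varepsilon\qquad\text{for all }s\geq0,\ g\in\Z^d.
\end{equation}
\begin{itemize}
\item[(i)] If $\varepsilon=0$, then $\V(U,\mu)$ contains a measure of entropy at least $\log p$. In particular $p\leq|\A|$.
\item[(ii)] In all cases, $p^{1-\varepsilon}\leq2|\A|$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $\psi$ by $\s^g\circ\psi$ preserves the hypotheses, so we may assume that the two images differ at the origin. Proposition~\ref{prop:random} gives times $s_n\to\infty$ along which $(\Phi_{s_n})_\ast\mu$ converges to the uniform measure. Since $\Ut$ commutes with the shifts, $\Phi_0(\Ut^sx)_i=\psi(\Ut^s\s^ix)_0$. By~\eqref{eq:error} and the shift-invariance of $\mu$,
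\begin{equation}\label{eq:cell}
\mu\bigl\{x:\Phi_0(\Ut^sx)_i\neq\Phi_s(x)_i\bigr\}\leq\varepsilon\qquad\text{for all }s,i.
\end{equation}

(i) Here $(\Phi_s)_\ast\mu=(\Phi_0)_\ast\Ut^s_\ast\mu=(\Phi_0)_\ast U^{ts}_\ast\mu$. Let $\nu\in\V(U,\mu)$ be a limit point of $(U^{ts_n}_\ast\mu)_n$. Then $(\Phi_0)_\ast\nu$ is uniform, so $\nu$ has entropy at least $\log p$.

(ii) Let $x$ have law $\mu$, and write $\Ent$ for the Shannon entropy. Choose $r$ such that $\Phi_0(w)_0$ depends only on the cells of $w$ in $[-r,r]^d$. The restriction of $\Phi_0(\Ut^sx)$ to $\Delta=[0,L)^d$ takes at most $|\A|^{(L+2r)^d}$ values. Fano's inequality, applied to each cell of $\Delta$ with~\eqref{eq:cell}, yields
\[\Ent\bigl(\Phi_s(x)_\Delta\bigr)\leq(L+2r)^d\log|\A|+L^d(\log2+\varepsilon\log p).\]
Along $(s_n)$ the left-hand side tends to $L^d\log p$. Divide by $L^d$ and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pascal}}

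Suppose that $U$ simulates $P_p$ through $\pi$. The configurations that differ from a given one in finitely many cells are dense, and $\pi$ is continuous and not constant. So two of them have different images. Proposition~\ref{prop:obstruction}(i), with $\psi=\pi$ and $\mu=\lambda$, gives the limit measure and the inequality $p\leq|\A|$.

Conversely, if $n\geq p$, take an alphabet $\A\supset\Fp$ with $n$ letters and a letter-to-letter map $\pi:\A^{\Z^d}\to\Fp^{\Z^d}$ that is the identity on $\Fp^{\Z^d}$. Then $U=P_p\circ\pi$ is a CA on $\A^{\Z^d}$, and $\pi\circ U=P_p\circ\pi$.\qed

\section{Construction of a hard automaton with prescribed limit measures}\label{sec:construction}

In this section $d=1$. We refer to~\cite[Section~2.4]{HS} for the definition of a $\Pi_2$-computable set of measures, which we only use as a hypothesis of Proposition~\ref{prop:HS}. The simplest example is the singleton made of the Dirac measure on a constant configuration.

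\begin{theorem}[Hard automata with given limit measures]\label{thm:tame}
Let $\K$ be a nonempty, compact, connected and $\Pi_2$-computable set of measures on $\B^\Z$, and let $p$ be a prime. There are a finite alphabet $\C\supset\B$ and a CA $G$ on $\C^\Z$ such that:
\begin{itemize}
\item $\V(G,\mu)=\K$ for every Bernoulli measure $\mu$ of full support on $\C^\Z$;
\item no CA with fewer than $p$ states simulates $G$.
\end{itemize}
\end{theorem}

\subsection{Outline of the construction}

The automaton has four layers.
\begin{description}
\item[Walls] The first layer runs the automaton of~\cite{HS} for $\K$. Its walls become rare as segments merge, but they do so slowly.
\item[Sweepers] The second layer carries words that travel to the left and wear out. A word of length $n$ can last for about $n^2$ steps, and no longer.
\item[Flags] A wall may carry a flag. The flag is lost when the wall disappears or when a sweeper passes.
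\item[Data] The last layer runs a shifted Pascal automaton. Data that meets a flag is destroyed.
\end{description}
On a random configuration, long sweepers are exponentially rare. Enough flags survive to destroy the data, and then the flags vanish with the walls. A simulator, on the other hand, needs only $O(n)$ cells to show a sweeper of length $n$ in each of its phases. Since the range of these sweepers is much larger than $n$, we can use them to remove all the flags of all the phases, and the obstruction of Section~\ref{sec:obstruction} applies.

\subsection{Walls}

We use the following properties of the construction of~\cite{HS}. They are proved there for all $\psi$-mixing measures of full support, a class that contains the Bernoulli measures of full support.

\begin{proposition}[Hellouin de Menibus and Sablik]\label{prop:HS}
There are an alphabet $\Q\supset\B$, two letters $\seed,\wall\in\Q\setminus\B$, a CA $F$ on $\Q^\Z$ and a constant $C$ such that, for every Bernoulli measure $\nu$ of full support on $\Q^\Z$:
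\begin{itemize}
\item[(a)] $\V(F,\nu)=\K$;
\item[(b)] a cell that is in state $\wall$ at time $s$ was in state $\seed$ or $\wall$ at all earlier times;
\item[(c)] $\nu\{q:F^s(q)_i=\wall\text{ for some }i\in[0,C\sqrt s]\}\to1$ as $s\to\infty$.
\end{itemize}
\end{proposition}

Point (a) is~\cite[Theorem~1 and Corollary~2]{HS}. Point (b) holds because a wall is only created from a letter $\seed$ of the initial configuration~\cite[Section~3.2.1]{HS}. Point (c) is the upper bound on the length of segments~\cite[Proposition~9]{HS}. Indeed, in the notation of that paper, for $s\in[T_n,T_{n+1}]$ the origin lies with probability tending to $1$ between two walls separated by at most $\sqrt{T_{n+1}-T_n}$ cells, and $T_{n+1}-T_n=O(T_n)$.

\subsection{Sweepers}

Let $\mathcal S=\{\#,\pR,\pL,\hR,\hL\}$. The letter $\#$ is the \define{blank}, and $\hR,\hL$ are \define{heads}. As is customary, the arrows $\pR,\pL$ point towards the head, so that its absence can be detected locally. The \define{allowed pairs} of adjacent letters are, with $h\in\{\hR,\hL\}$,
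\[\#\#,\quad\#\pR,\quad\#h,\quad\pR\pR,\quad\pR h,\quad h\pL,\quad h\#,\quad\pL\pL,\quad\pL\#.\]
We define a CA $E$ on $\mathcal S^\Z$. A blank cell stays blank. A cell that belongs to a pair that is not allowed becomes blank. Any other cell is updated by the rewriting below that covers it, and is unchanged if there is none:
\[\hR\pL\to\pR\hR,\qquad\hR\#\to\hL\#,\qquad\pR\hL\to\hL\pL,\qquad\#\hL\pL\to\#\#\hR,\qquad\#\hL\#\to\#\#\#.\]
At most one rewriting covers a given nonblank cell. A \define{run} is a maximal interval of nonblank cells. A finite run evolves independently of what lies beyond the two blanks that delimit it.

\begin{fact}\label{fact:life}
A run of length $n$ is entirely blank after $n(n+1)$ steps of $E$. The last cell of the run $\hR\pL^{n-1}$ is nonblank at all times smaller than $n(n+1)$.
\end{fact}

\begin{proof}
If a run and its two delimiting blanks contain a pair that is not allowed, then the run loses a cell at once. Otherwise it has the form $\pR^ih\pL^j$. In that case the head $\hR$ walks to the right end, turns into $\hL$, walks back, and erases the first cell, which takes at most $2n$ steps. So every run of length $n$ loses a cell within $2n$ steps, and the first statement follows by induction on $n$. For $n\geq2$ the run $\hR\pL^{n-1}$ becomes $\#\hR\pL^{n-2}$ after exactly $2n$ steps, and for $n=1$ it disappears after two steps. This gives the second statement.
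\end{proof}

\subsection{Flags and data}

Let $\C=\Q\times\mathcal S\times\{0,1\}\times\Fp$, and identify $q\in\Q$ with $(q,\#,0,0)$. We write a configuration as $(q,b,f,y)$ and say that cell $i$ carries a \define{flag} if $f_i=1$. The image $G(q,b,f,y)=(q',b',f',y')$ is given by $q'=F(q)$, $b'=\s^4E(b)$ and
\begin{align*}
f'_i&=\begin{cases}f_i&\text{if }q_i\in\{\seed,\wall\}\text{ and }b_i=b_{i+1}=b_{i+2}=b_{i+3}=\#,\\0&\text{otherwise,}\end{cases}\\
y'_i&=\begin{cases}y_{i+1}+y_{i+2}&\text{if }f_i=f_{i+1}=0,\\0&\text{otherwise.}\end{cases}
\end{align*}
Flags are never created, and in their absence the data layer evolves by $\s P_p$. We denote the layers at time $s$ by $q(s),b(s),f(s),y(s)$. Since $b(\tau)_i=E^\tau(b(0))_{i+4\tau}$, the rule for flags reads as follows.

\begin{fact}\label{fact:flag}
One has $f(s)_i=1$ if and only if $f(0)_i=1$, $q(\tau)_i\in\{\seed,\wall\}$ for all $\tau<s$, and
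\[E^{\lfloor h/4\rfloor}(b(0))_{i+h}=\#\qquad\text{for all }0\leq h<4s.\]
\end{fact}

\begin{fact}\label{fact:kill}
If $s\geq1$ and $f(s)_D=1$ for some $D\in[0,s]$, then $y(s)_0=0$.
\end{fact}

\begin{proof}
Cell $D$ carries a flag at all times up to $s$. Hence $y(\tau)_D=y(\tau)_{D-1}=0$ for $1\leq\tau\leq s$. By induction on $j\geq0$, we get $y(\tau)_{D-j}=0$ for $\max(j,1)\leq\tau\leq s$. Take $j=D$.
\end{proof}

\subsection{Verification of the construction}

\subsubsection{Proof of Theorem~\ref{thm:tame}: limit measures}

Let the initial configuration follow a Bernoulli measure $\mu$ of full support, and let $\eta>0$ be the least probability of a letter of $\C$. The law $\nu$ of $q(0)$ is a Bernoulli measure of full support, so Proposition~\ref{prop:HS} applies to the first layer.

\begin{claim}\label{cl:vanish}
$\Pro(b(s)_0\neq\#)\to0$ and $\Pro(f(s)_0=1)\to0$.
\end{claim}

\begin{proof}
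By shift-invariance, the first probability equals $\Pro(E^s(b(0))_0\neq\#)$. Almost surely all the runs of $b(0)$ are finite, so it tends to $0$ by Fact~\ref{fact:life}. The second is at most $\Pro(q(s-1)_0\in\{\seed,\wall\})$. This tends to $0$ because every limit measure of $F$ from $\nu$ is carried by $\B^\Z$.
\end{proof}

\begin{claim}\label{cl:survive}
With probability tending to $1$, some cell of $[0,s]$ carries a flag at time $s$.
\end{claim}

\begin{proof}
Fix integers $\ell,R\geq1$. Apply Proposition~\ref{prop:HS}(c) at the $R$ points $\lfloor js/(R+1)\rfloor$, $1\leq j\leq R$. With probability tending to $1$, the configuration $q(s)$ has walls $D_1<\dots<D_R$ in $[0,s]$ whose mutual distances exceed $\ell$. These positions can be chosen as functions of $q(0)$, and we condition on a value of $q(0)$ for which they exist. The other layers at time $0$ remain independent from cell to cell, and in each cell each of their joint values has probability at least $\eta$.

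Let $n(h)$ be the least positive integer $n$ with $n(n+1)>\lfloor h/4\rfloor$. Consider the events:
\begin{itemize}
\item $A_j$: $f(0)_{D_j}=1$, and $b(0)$ is blank on $[D_j,D_j+\ell]$;
\item $B_j$: for some $h>\ell$, the cell $D_j+h$ lies in an interval of $n(h)$ cells that is contained in $(D_j+\ell,\infty)$ and on which $b(0)$ has no blank.
\end{itemize}
Suppose that $A_j$ holds and $B_j$ does not. For every $h\geq0$, the cell $D_j+h$ of $b(0)$ is then blank or belongs to a run shorter than $n(h)$. By Fact~\ref{fact:life}, it is blank after $\lfloor h/4\rfloor$ steps of $E$. So $f(s)_{D_j}=1$, by Fact~\ref{fact:flag} and Proposition~\ref{prop:HS}(b).

The events $A_j$ are independent, and each has probability at least $\eta^{\ell+1}$. Each $B_j$ has probability at most
\[\beta(\ell)=\sum_{h>\ell}n(h)(1-\eta)^{n(h)},\]
and $\beta(\ell)\to0$ as $\ell\to\infty$ because $n(h)\sim\sqrt h/2$. The event that $j$ is the least index for which $A_j$ holds depends on cells up to $D_j+\ell$, so it is independent of $B_j$. Therefore
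\[\limsup_{s\to\infty}\Pro\bigl(\text{no flag in $[0,s]$ at time }s\bigr)\leq(1-\eta^{\ell+1})^R+\beta(\ell).\]
Let $R\to\infty$, then $\ell\to\infty$.
\end{proof}

By Claim~\ref{cl:survive} and Fact~\ref{fact:kill}, $\Pro(y(s)_0\neq0)\to0$. Together with Claim~\ref{cl:vanish}, this shows that on any finite window the last three layers equal $(\#,0,0)$ with probability tending to $1$. Hence $(G^s_\ast\mu)_s$ and $(F^s_\ast\nu)_s$ have the same limit points, and $\V(G,\mu)=\K$.\qed

\subsubsection{Proof of Theorem~\ref{thm:tame}: number of states}

Suppose that a CA $U$ on $\A^\Z$ simulates $G$. Let $\Ut=\s^zU^t$, $\Gt=\s^{z'}G^{t'}$ and $\pi$, of type $(m,m')$, be as in Definition~\ref{def:simulation}. Choose a multiple $r$ of $m$ such that $\pi(x)_{[0,m')}$ depends only on $x_{[-r,m+r)}$.

Since $\pi$ is onto, every word $w$ over $\C$ of length $m'\ell$ has a \define{lift} $\widehat w$. This is a word over $\A$ of length $m\ell+2r$ with the following property: whenever $\widehat w$ occurs in $x$ at position $mj-r$, the word $w$ occurs in $\pi(x)$ at position $m'j$.

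Let $N$ be a large integer, and put
\[n=m'N-2,\qquad s_0=\lceil N^{3/2}\rceil,\qquad S=t's_0.\]
The constants implied by $O(\cdot)$ below do not depend on $N$. Fix a letter $a\in\A$ and define three words over $\A$.
\begin{itemize}
\item Let $w$ be a word of length $m'N$ whose sweeper layer is $\#\hR\pL^{n-1}\#$. Put $c=(\widehat wa)^m$. Then $|c|=O(N)$. Since $|\widehat wa|\equiv1\pmod m$, every occurrence of $c$, at any position, contains an occurrence of $\widehat w$ at a position divisible by $m$.
\item Let $v,v'$ be words without flags, of length $m'\lceil(2S+1)/m'\rceil$, indexed from $0$. The data layer of $v$ is zero. That of $v'$ is zero except for a $1$ at position $2S$. Put $u=\widehat v$ and $u'=\widehat{v'}$. These have the same length, and $(m'/m)|u|=2S+O(1)$.
\end{itemize}

Let $\mu$ be the stationary law of a concatenation of independent blocks, each chosen uniformly among $c$, $ca$, $cu$ and $cu'$. It is a letter-to-letter image of the Markov chain that records the current block and the position in it. This chain is irreducible, and it is aperiodic because two of the block lengths differ by one. So $\mu$ is mixing of all orders. Its support is the set of all bi-infinite concatenations of blocks.

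\begin{claim}\label{cl:clean}
If $N$ is large enough, then $G^S(\pi(x))$ has no flag for every $x\in\supp\mu$.
\end{claim}

\begin{proof}
Each block of $x$ begins with $c$, and so produces an occurrence of $w$ in $\pi(x)$. The occurrences that come from consecutive blocks are at distance at most
\[(m'/m)(2|c|+|u|)=2S+O(N).\]
For large $N$ this is at most $4S$, and also $S\leq n(n+1)$. For every cell $i$ there is then an $h\in[0,4S)$ such that $i+h$ is the last cell of a run $\hR\pL^{n-1}$ in the sweeper layer of $\pi(x)$. By Fact~\ref{fact:life}, this cell is not blank after $\lfloor h/4\rfloor<S$ steps of $E$. By Fact~\ref{fact:flag}, cell $i$ carries no flag at time $S$.
\end{proof}

Fix such an $N$, and let $\psi(x)$ be the data layer of $\pi(\Ut^{s_0}x)=\s^{s_0z'}G^S(\pi(x))$. Then $\psi$ is a block map of type $(m,m')$ with values in $\Fp^\Z$. Put $H=\s^{z'+t'}P_p^{t'}$. Since flags are never created, Claim~\ref{cl:clean} gives
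\[\psi(\Ut^sx)=H^s\psi(x)\qquad\text{for all }s\geq0\text{ and }x\in\supp\mu.\]

\begin{claim}\label{cl:alive}
Two configurations of $\supp\mu$ differ in finitely many cells and have different images under $\psi$.
\end{claim}

\begin{proof}
Take $x\in\supp\mu$ with a block $cu$ placed so that $u$ starts at position $-r$. Let $x'$ be obtained by replacing this block with $cu'$. Then $v$ and $v'$ occur at position $0$ in $\pi(x)$ and $\pi(x')$ respectively. In both orbits under $G$, no cell of $[0,2S]$ ever carries a flag. Hence, in both,
\[y(S)_0=\sum_{j=0}^S\binom Sj\,y(0)_{S+j}.\]
This is $0$ for $\pi(x)$ and $1$ for $\pi(x')$, so $\psi(x)\neq\psi(x')$.
\end{proof}

The hypotheses of Proposition~\ref{prop:obstruction} hold with $\varepsilon=0$, and therefore $|\A|\geq p$.\qed

\section{Consequences for universality}\label{sec:consequences}

\subsection{Non-existence of factor-universal automata}

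\begin{corollary}\label{cor:main}
For every $d\geq1$ and every CA $U$ of dimension $d$, there is a CA that simulates $U$ and that $U$ does not simulate. In particular, no CA is factor-universal.
\end{corollary}

\begin{proof}
Let $p$ be a prime larger than the number of states of $U$. The product $U\times P_p$ simulates $U$, by projection on the first layer. If $U$ simulated $U\times P_p$, then composing with the other projection would show that $U$ simulates $P_p$, against Theorem~\ref{thm:pascal}.
\end{proof}

A spreading state is persistent, so the automaton of Boyer and Theyssier simulates every one-dimensional CA that dies out because of such a state. Their theorem does not extend to all the automata that die out.

\begin{corollary}\label{cor:tame}
No CA simulates all the one-dimensional automata $G$ that have a state $0$ such that $G^s_\ast\mu\to\delta_{0^\Z}$ for every Bernoulli measure $\mu$ of full support.
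\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tame} with $\K=\{\delta_{0^\Z}\}$ and $p$ arbitrarily large.
\end{proof}

We used the Bernoulli hypothesis in Claim~\ref{cl:survive}, to condition on the first layer.

\begin{open}
Does the first point of Theorem~\ref{thm:tame} hold, for a suitable $G$, for all $\psi$-mixing measures of full support?
\end{open}

\subsection{Simulation with errors}

Let $\varepsilon\in[0,1)$. We say that $U$ \define{simulates $G$ with error $\varepsilon$} if there are $\Ut,\Gt$ as in Definition~\ref{def:simulation} and a nonconstant block map $\pi$ such that
\[\lambda\bigl\{x:\pi(\Ut^sx)_g\neq(\Gt^s\pi(x))_g\bigr\}\leq\varepsilon\qquad\text{for all }s\geq0,\ g\in\Z^d.\]

\begin{corollary}\label{cor:errors}
If a CA with $n$ states simulates $P_p$ with error $\varepsilon$, then $p^{1-\varepsilon}\leq2n$. Hence, for every $\varepsilon<1$, no CA simulates all the automata of its dimension with error $\varepsilon$.
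\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{thm:pascal}, a nonconstant block map separates two configurations that differ in finitely many cells. Apply Proposition~\ref{prop:obstruction}(ii) with $\mu=\lambda$.
\end{proof}

\subsection{Simulation on a subsystem}

One may try to avoid the obstruction by discarding some configurations of the simulator.

\begin{corollary}\label{cor:subsystem}
Let $U$ be a CA on $\A^{\Z^d}$. Let $X$ be either the limit set of $U$ or, if $d=1$, a mixing subshift of finite type with $U(X)\subset X$. Suppose that a surjective block map $\pi:X\to\Fp^{\Z^d}$ satisfies $\pi\circ\Ut=H\circ\pi$ on $X$, where $\Ut=\s^zU^t$, $H=\s^{z'}P_p^{t'}$ and $t,t'\geq1$. Then $p\leq|\A|$.
\end{corollary}

\begin{proof}
Extend $\pi$ to a block map on $\A^{\Z^d}$, and let $(m,m')$ be its type.

Let $X$ be the limit set. The configurations $x$ for which $\pi(\Ut x)$ and $H\pi(x)$ agree on $D(m')$ form an open set that contains $X$. By compactness, this set contains $Y=\Ut^{s_0}(\A^{\Z^d})$ for some $s_0$. Since $Y$ is shift-invariant, $\pi\circ\Ut=H\circ\pi$ holds on $Y$. Moreover $\pi\circ\Ut^{s_0}$ is onto, because $\Ut(X)=X$. So $U$ simulates $P_p$ through $\pi\circ\Ut^{s_0}$, and Theorem~\ref{thm:pascal} applies.

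Let $X$ be a mixing subshift of finite type. Its measure of maximal entropy $\mu$ has support $X$ and is a letter-to-letter image of an irreducible aperiodic Markov chain. The points of $X$ that differ from a given one in finitely many cells are dense in $X$, so $\pi$ separates two of them. Proposition~\ref{prop:obstruction}(i) applies.
\end{proof}

\begin{remark}
The mixing assumption cannot be dropped. An intrinsically universal automaton simulates $P_p$, for every $p$, on the concatenations of suitable code blocks of a common length. The alignment of these blocks selects one phase, and the other phases need not mean anything.
\end{remark}

Call a family of automata \define{bounded} if a single CA simulates all of its members. In dimension one, the automata with a persistent state form a bounded family~\cite{BT}, whereas the Pascal automata and the automata of Corollary~\ref{cor:tame} do not.

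\begin{open}
Which families of cellular automata are bounded? Is the existence of a uniform bound on the number of states needed to simulate each member sufficient?
\end{open}

\end{document}
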